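\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,lmodern}
\newtheorem{Zae}{Zae}[section]
\newtheorem{definition}[Zae]{Definition}
\newtheorem{lemma}[Zae]{Lemma}
\newtheorem{prop}[Zae]{Proposition}
\newtheorem{theorem}[Zae]{Theorem}
\newtheorem{coro}[Zae]{Corollary}
\newtheorem{example}[Zae]{Example}
\newtheorem{notation}[Zae]{Notation}
\newtheorem{main}{THEOREM}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ch}{\mathrm{char}\,}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\title{Projective sublines and solvable Hua subgroups\\ of special Moufang sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any four points of a proper Moufang set with abelian root groups lie on a projective line over a commutative field. We deduce that solvable normal subgroups of the Hua subgroup are central, and that the Moufang set comes from a quadratic Jordan division algebra if its Hua subgroup is virtually solvable. This describes the triply transitive groups with solvable point stabilisers. No assumption on characteristic or dimension is made.
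\end{abstract}

\section{Introduction}

Moufang sets, which go back to Tits \cite{T}, are the permutation group version of split BN-pairs of rank one. All maps in this paper act on the right.

\begin{definition}\rm
Let $X$ be a set with at least three elements. A family $(U_x)_{x\in X}$ of subgroups of $\mathrm{Sym}(X)$, the {\it root groups}, is a {\it Moufang set} if each $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and if $U_x^g=U_{xg}$ for all $x\in X$ and all $g$ in the {\it little projective group} $G^\dagger:=\langle U_x\mid x\in X\rangle$. It is {\it proper} unless $G^\dagger$ is sharply $2$-transitive. An {\it automorphism} is any $g\in\mathrm{Sym}(X)$ with $U_x^g=U_{xg}$ for all $x$.
\end{definition}

\noindent
Following \cite{DW}, we write $X=U\,\dot\cup\,\{\infty\}$ for a group $(U,+)$, so that $U_\infty$ consists of the translations $\alpha_a$. The Moufang set is determined by $U$ and any $\tau\in G^\dagger$ swapping $0$ and $\infty$, and is denoted by $\MM(U,\tau)$. For $a\in U^\#:=U\setminus\{0\}$, exactly one element $\mu_a$ of $U_0\alpha_aU_0$ swaps $0$ and $\infty$. The {\it Hua maps} $h_a:=\tau\mu_a$ are automorphisms of $U$. The {\it Hua subgroup} $H:=\langle\mu_a\mu_b\mid a,b\in U^\#\rangle$ equals $G^\dagger_{0,\infty}$.

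\begin{definition}\rm
$\MM(U,\tau)$ is {\it special} if $\tau$ commutes with the map $a\mapsto -a$ on $U^\#$.
\end{definition}

\noindent
Segev \cite{S} proved that proper Moufang sets with abelian root groups are special. Every quadratic Jordan division algebra $J$ yields a special Moufang set $\MM(J)$, with $U=(J,+)$ and $a\tau=-a^{-1}$, see \cite{DW}. The central conjecture of the subject says that there are no further proper Moufang sets with abelian root groups. The following examples are those with abelian Hua subgroup.

\begin{example}\label{lines}\rm
Let $K$ be a commutative field. We call $(K,J)$ {\it admissible} if $J=K$, or if $\ch K=2$ and $J$ is a $K^2$-subspace of $K$ which contains $1$ and generates $K$ as a ring. Then $J^\#$ is closed under inversion, and in $\MM(J)$ we have $z\mu_a=-a^2/z$. We write $\mathrm{PSL}_2(K,J)$ for the little projective group. For $J=K$ we get the projective line over $K$ and the group $\mathrm{PSL}_2(K)$.
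\end{example}

\noindent
The conjecture was proved for abelian $H$ by De Medts and Weiss \cite[Theorem 6.1]{DW} in characteristic not $2$, and by Gr\"uninger \cite{G10} in characteristic $2$. By \cite[Proposition 7.2]{CDM} this is the case of metabelian point stabilisers. It also holds for boundaries of locally finite trees with closed root groups \cite{CDM,CG}. In \cite{G24} Gr\"uninger proved it when $U$ has finite dimension over a field of endomorphisms commuting with $H$, under extra hypotheses in positive characteristic.

Any three points of such a Moufang set lie on a projective line over the prime field. Our first theorem treats four points, and needs no extra hypothesis.

\begin{main}\label{A}
Let $\MM(U,\tau)$ be a special Moufang set with $U$ abelian. Then any four points are contained in a Moufang subset which is isomorphic to the projective line over a commutative field.
\end{main}

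\noindent
Thus field theory becomes available inside every such Moufang set. Hua \cite{H} showed that a skewfield with solvable multiplicative group is commutative, and Scott \cite{Sc} that solvable normal subgroups of the multiplicative group are central. We use Theorem \ref{A} to prove both statements for Moufang sets.

\begin{main}\label{B}
Let $\MM(U,\tau)$ be a special Moufang set with $U$ abelian and Hua subgroup $H$.
\begin{enumerate}
\item Every solvable normal subgroup of $H$ is central.
\item If $H$ is virtually solvable, then $\MM(U,\tau)\cong\MM(J)$ for an admissible pair $(K,J)$.
\end{enumerate}
\end{main}

\noindent
This has a consequence in which Moufang sets are not mentioned. A $2$-transitive group is {\it $2$-primitive} if a point stabiliser is primitive on the remaining points. Every triply transitive group is $2$-primitive.

\begin{main}\label{C}
Let $G$ be a $2$-primitive permutation group on a set $X$ with $|X|\geq3$. Suppose that the point stabilisers are solvable, or that $X$ is infinite and they are virtually solvable. Then, up to isomorphism of permutation groups, one of the following holds.
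\begin{itemize}
\item[\rm(I)] $X$ is a commutative field $K$ and $\mathrm{AGL}_1(K)\leq G\leq\mathrm{A\Gamma L}_1(K)$.
\item[\rm(II)] $X=J\cup\{\infty\}$ for an admissible pair $(K,J)$ and $\mathrm{PSL}_2(K,J)\leq G\leq\mathrm{P\Gamma L}_2(K)$.
\end{itemize}
\end{main}

\noindent
The model for this is Tits' theorem \cite{T52} that a sharply triply transitive group with abelian two-point stabilisers is $\mathrm{PGL}_2(K)$. Sharply triply transitive groups with split point stabilisers correspond to KT-nearfields, and all of these are expected to be twisted commutative fields. In characteristic not $2$ this is proved in \cite{G24} for nearfields of finite dimension over their kernel. We obtain a result without a condition on the dimension.

\begin{main}\label{D}
A KT-nearfield of characteristic not $2$ with virtually solvable multiplicative group is a Dickson nearfield coupled to a commutative field.
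\end{main}

\noindent
We do not settle either conjecture in full. In characteristic not $2$, the criterion quoted in \cite[Section 1]{G24} reduces the first one to an identity involving five points, one more than Theorem \ref{A} covers.

The proofs rest on a rigidity principle: an element of $H$ fixing two elements of $U^\#$ fixes the whole root subgroup they generate. So two Hua maps commute on this subgroup once they commute on two suitable elements. This allows us to compute the Hua maps of all polynomials in one element by induction on the degree. The powers we start from are those of \cite[Section 3]{G24}.

\section{The centroid and root subspaces}

Until the end of the proof of Theorem \ref{B}, $\MM(U,\tau)$ is a special Moufang set with $U$ abelian. We may take $\tau=\mu_e$ for any $e\in U^\#$, which we call the {\it unit}. We set $a^{-1}:=-a\tau$ for $a\in U^\#$ and $h_0:=0$. Replacing the unit by $c$ replaces $h_a$ by $h_c^{-1}h_a$. The following facts are standard, see \cite{DW,DS,DS2}; most are collected in \cite[Lemmas 2.1--2.4]{CG}.

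\begin{lemma}\label{basic}
Let $a,b\in U^\#$ and $u\in U$.
\begin{enumerate}
\item $\mu_a$ is an involution, $a\mu_a=-a$ and $(-b)\mu_a=-(b\mu_a)$. Moreover, $\mu_a=\mu_b$ if and only if $b=\pm a$.
\item If an automorphism $g$ stabilises $\{0,\infty\}$, then $\mu_{ag}=\mu_a^g$. If it fixes $0$ and $\infty$, it is additive.
\item $a^{-1}h_{a+u}=a+2u+a^{-1}h_u$. In particular $a^{-1}h_a=a$.
\item $h_u$ and $h_{u+e}$ commute.
\item $bh_a=a-\big(a^{-1}-(a-b^{-1})^{-1}\big)^{-1}$ if $a\neq b^{-1}$.
\item $h_{bh_a}=h_ah_bh_a$, $h_{a^{-1}}=h_a^{-1}$ and $(bh_a)^{-1}=b^{-1}h_a^{-1}$.
\end{enumerate}
\end{lemma}

\begin{definition}\rm
Let $\CC^*$ be the set of all $T\in\mathrm{Aut}(U)$, extended by $\infty T=\infty$, such that $T^{\mu_a}=T^{-1}$ for all $a\in U^\#$. We call $\CC:=\CC^*\cup\{0\}$ the {\it centroid}.
\end{definition}

\noindent
An element $T\in\CC^*$ centralises $H$ and normalises $U_\infty$ and $U_0=U_\infty^\tau$. So it is an automorphism of the Moufang set, and
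\begin{equation}\label{cent}
\mu_{aT}=\mu_aT^2\quad\text{for all }a\in U^\#.
\end{equation}
Hence $\CC$ lies in the centroid as defined in \cite{G24}. Our definition does not involve the unit.

\begin{prop}\label{field}
$\CC$ is a commutative subfield of $\mathrm{End}(U)$.
\end{prop}

\begin{proof}
Let $1\neq T\in\CC^*$ and $R:=1-T$. Suppose that $aT=a\neq0$. Then $T^2=1$ by \eqref{cent}, so $bT=\pm b$ for all $b$ by \eqref{cent} and \ref{basic}(a). A group is not the union of two proper subgroups, so $T=\pm1$, and then $aT=a$ forces $T=1$. Thus $R$ is injective.

By \ref{basic}(c) and \eqref{cent} we have $a^{-1}h_{aR}=a-2aT+aT^2=aR^2$ for $a\in U^\#$. As $R$ commutes with $H$, we get $a^{-1}=(aR)h_{aR}^{-1}R=(aR)^{-1}R$. So $R$ is bijective and $R^\tau=R^{-1}$. Since $\mu_a=\tau h_a$, it follows that $R\in\CC^*$.

Let $S,T\in\CC^*$. By \eqref{cent}, $T^2$ and $(1-T)^2$ lie in $H\cup\{0\}$. Hence $S$ commutes with them, and so with $2T$. Further $\mu_{aST}=\mu_aS^2T^2=\mu_{aTS}$, so $aST=\pm aTS$. Note that $-1\in\CC^*$, so $2=1-(-1)$ is zero or invertible. In both cases we obtain $ST=TS$. Therefore $\CC^*$ is an abelian group, and $S-T=S(1-S^{-1}T)\in\CC$.
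\end{proof}

\noindent
We regard $U$ as a vector space over $\CC$, call the elements of $\CC$ {\it scalars} and write them on the left. The group $H$ acts linearly.

\begin{definition}\rm
Let $\Bbbk$ be a subfield of $\CC$. A $\Bbbk$-subspace $V$ of $U$ is a {\it root subspace} if $b\mu_a\in V$ for all $a,b\in V^\#$. For $a,b\in U^\#$ let $V_\Bbbk(a,b)$ be the smallest root subspace containing $a$ and $b$.
\end{definition}

\noindent
If $V\neq0$ is a root subspace, then $V\cup\{\infty\}$ is a special Moufang subset whose $\mu$-maps are the restrictions of those of $U$. By \ref{basic}(e), a subspace whose non-zero elements are closed under $a\mapsto a^{-1}$ is a root subspace.

\begin{lemma}\label{rigid}
If $g,g'\in H$ agree on $a$ and $b$, then they agree on $V_\Bbbk(a,b)$.
\end{lemma}

\begin{proof}
By \ref{basic}(b) the fixed points of $g'g^{-1}$ in $U$ form a root subspace.
\end{proof}

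\noindent
The next result is the classification of \cite{DW,G10} in the form we need. With \ref{field} the proof is short.

\begin{prop}\label{scalar}
If $H\leq\CC^*$, then there are an admissible pair $(K,J)$ and an isomorphism $\MM(U,\tau)\to\MM(J)$ which fixes $0$ and $\infty$ and sends $e$ to $1$.
\end{prop}

\begin{proof}
If $\ch\CC\neq2$, then $2u=eh_{e+u}-e-eh_u\in\CC e$ for all $u$. So $U=\CC e$, and $(\lambda e)^{-1}=\lambda^{-1}e$.

Let $\ch\CC=2$. By \ref{basic}(c) the scalars $h_{a+u}$ and $h_a+h_u$ agree on $a^{-1}$, so they are equal. Hence $a\mapsto h_a^{1/2}$ is an injective $\CC$-linear map from $U$ to the field $\CC^{1/2}$. It sends $e$ to $1$ and preserves inverses. Let $J$ be its image and $K$ the ring generated by $J$. Then $K^2\subseteq\CC\subseteq J$, so $K$ is a field and $(K,J)$ is admissible.
\end{proof}

\begin{lemma}\label{semi}
Let $(K,J)$ be admissible and let $g$ be an additive bijection of $J$ with $\mu_a^g=\mu_{ag}$ for all $a\in J^\#$. Set $s:=1g$. Then there is a unique $\sigma\in\mathrm{Aut}(K)$ with $zg=z^\sigma s$ for all $z\in J$.
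\end{lemma}

\begin{proof}
The map $\mu_a\mu_b$ is multiplication by $(b/a)^2$. Conjugation by $g$ preserves the ring generated by these maps. If $\ch K\neq2$, this ring is $K$, so $g$ is semilinear and we are done. If $\ch K=2$, it is $K^2$, and the induced automorphism extends to an automorphism $\sigma$ of $K$. Then $(\mu_1\mu_z)^g=\mu_s\mu_{zg}$ says that $(z^\sigma)^2=(zg/s)^2$. Uniqueness holds because $J$ generates $K$.
\end{proof}

\begin{theorem}\label{finite}{\rm(\cite{DS3,S1})}
A finite special Moufang set is the projective line over a finite field. In particular, if $U$ is finite, then $\dim_\CC U=1$.
\end{theorem}

\section{Moufang sets generated by four points}

Fix a subfield $\Bbbk$ of $\CC$.

\begin{notation}\rm
Let $e,x\in U^\#$, take $e$ as the unit and set $V:=V_\Bbbk(e,x)$. Define $x^n\in V$ for $n\in\mathbb{Z}$ by $x^0=e$, $x^1=x$ and $x^{n+2}=x^nh_x$. Then $(x^n)^{-1}=x^{-n}$ by \ref{basic}(f). Extending linearly, we get $g(x)\in V$ for $g\in\Bbbk[t,t^{-1}]$. We consider the equation
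$$E(f,g):\qquad g(x)\,h_{f(x)}=(gf^2)(x).$$
A polynomial $f\in\Bbbk[t]$ is {\it good for $(e,x)$} if $E(f,g)$ holds for all $g\in\Bbbk[t]$.
\end{notation}

\begin{lemma}\label{steps}
Let $f\in\Bbbk[t]$, $\lambda\in\Bbbk$ and $i\geq0$.
\begin{enumerate}
\item $E(f,t^{-i})$ implies $E(f+\lambda t^i,t^{-i})$.
\item If $f$ is good, then $E(f,g)$ holds for all $g\in\Bbbk[t,t^{-1}]$.
\item If $E(f,1)$ and $E(f,t^{-1})$ hold and $h_{f(x)}$ commutes with $h_x$ on $V$, then $f$ is good.
\item Polynomials of degree at most $1$ are good.
\item If $f$ is good for $(x,x^2)$, then $tf$ is good for $(e,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\lambda\neq0$, apply \ref{basic}(c) with $a=\lambda x^i$ and multiply by $\lambda$. This gives
$$x^{-i}h_{f(x)+\lambda x^i}=\lambda^2x^i+2\lambda f(x)+x^{-i}h_{f(x)}.$$

(b) and (c). Suppose that $h_{f(x)}$ and $h_x$ commute on $V$. Then $E(f,g)$ is equivalent to $E(f,t^2g)$, which proves (c). If $f$ is good, then $h_xh_{f(x)}$ and $h_{f(x)}h_x$ agree on $e$ and $x$. They are both zero or both in $H$, so they agree on $V$ by \ref{rigid}. This proves (b).

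(d) Let $f=\alpha t+\beta$. Clearly $E(\alpha t,1)$ and $E(\beta,t^{-1})$ hold, so $E(f,1)$ and $E(f,t^{-1})$ hold by (a). The maps $h_{f(x)}$ and $h_x$ commute by \ref{basic}(d) and \eqref{cent}. Now use (c).

(e) With unit $x$, the Hua map of $a$ is $h_x^{-1}h_a$. That of $x^2$ is therefore $h_x$, and the $n$-th power of $x^2$ becomes $x^{n+1}$. So the equation $E(f,tg)$ for the pair $(x,x^2)$ reads
$$(t^2g)(x)\,h_x^{-1}h_{(tf)(x)}=(t^2gf^2)(x).$$
This is $E(tf,g)$ for the pair $(e,x)$.
\end{proof}

\begin{prop}\label{good}
Every $f\in\Bbbk[t]$ is good for every pair $(e,x)$.
\end{prop}

\begin{proof}
We use induction on $d=\deg f$, for all pairs simultaneously. By \ref{steps}(d) we may assume $d\geq2$. The case $x=e$ is trivial, so let $y:=x-e\neq0$. Since $t-1$ is good, $y^n$ is the value of $(t-1)^n$ at $x$ for all $n\geq0$. Hence a polynomial $p(t)$ is good for $(e,x)$ if and only if $p(t+1)$ is good for $(e,y)$.

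Consider the ring
$$R:=\Bbbk[t,t^{-1},(t-1)^{-1}]=\Bbbk[t,t^{-1}]+\Bbbk[t,(t-1)^{-1}].$$
The two summands meet in $\Bbbk[t]$. So $g\mapsto g(x)$ extends linearly to $R$ by $(t-1)^{-n}\mapsto y^{-n}$. Applying \ref{steps}(b) to $(e,x)$ and to $(e,y)$, we see that a good polynomial $p$ satisfies $E(p,g)$ for all $g\in R$. In particular $g(x)h_x=(t^2g)(x)$ for all $g\in R$.

By the induction hypothesis and \ref{steps}(e), applied to $(e,x)$ and to $(e,y)$, every polynomial of degree at most $d$ which is divisible by $t$ or by $t-1$ is good. This applies to
$$f-f(1)t^i\quad(i=0,1,2)\qquad\text{and}\qquad f+f(0)(t-1).$$
By \ref{steps}(a), again for both pairs, $E(f,g)$ holds for all $g$ in
$$W:=\Bbbk+\Bbbk t^{-1}+\Bbbk t^{-2}+\Bbbk(t-1)^{-1}.$$
Set $g_1:=t^{-2}$ and $g_2:=(t-1)^{-1}-t^{-1}$. Then $g_1$, $g_2$, $t^2g_1=1$ and $t^2g_2=1+(t-1)^{-1}$ all lie in $W$. For $j=1,2$ we obtain
$$(t^2g_j)(x)\,h_x^{-1}h_{f(x)}h_x=g_j(x)\,h_{f(x)}h_x=(t^2g_jf^2)(x)=(t^2g_j)(x)\,h_{f(x)}.$$
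Thus $h_x^{-1}h_{f(x)}h_x$ and $h_{f(x)}$ agree on $e$ and on $e+y^{-1}$, hence on $y^{-1}$. They are both zero or both in $H$. By \ref{rigid} they agree on $V_\Bbbk(e,y^{-1})=V$. So $f$ is good by \ref{steps}(c).
\end{proof}

\noindent
By $2$-transitivity, four distinct points can be moved to $\infty,0,e,x$. Therefore the following statement contains Theorem \ref{A}.

\begin{theorem}\label{four}
Let $e,x\in U^\#$. There are a simple field extension $K=\Bbbk(s)$ and a $\Bbbk$-linear bijection $\iota:K\to V_\Bbbk(e,x)$ with $\iota(1)=e$, $\iota(s)=x$ and
$$\iota(z)\mu_{\iota(w)}=\iota(-w^2/z)\quad\text{for all }z,w\in K^*.$$
\end{theorem}

\begin{proof}
By \ref{good} we have $eh_{(fg)(x)}=eh_{f(x)}h_{g(x)}$ for all $f,g\in\Bbbk[t]$. Since $h_a$ is bijective for $a\neq0$, we have $(fg)(x)=0$ if and only if $f(x)=0$ or $g(x)=0$. So the kernel $I$ of $f\mapsto f(x)$ is a prime ideal. We identify the domain $D:=\Bbbk[t]/I$ with its image in $V$, and let $K$ be its field of fractions.

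For $a,b\in D^\#$ we have $ah_b=ab^2$, and $h_{ab}=h_ah_b$ on $V$ by \ref{rigid}. For $a\in D$ and $b\in D^\#$ set
$$\iota(a/b):=(ab)h_b^{-1}.$$
This is well defined, because $(abc^2)h_{bc}^{-1}=(ab)h_b^{-1}$ for $c\in D^\#$. Passing to common denominators shows that $\iota$ is linear, and it is clearly injective. For $a\neq0$, Lemma \ref{basic}(c) and (f) give
$$\iota(a/b)^{-1}=(ab)^{-1}h_b=(ab)h_{ab}^{-1}h_b=(ab)h_a^{-1}=\iota(b/a).$$
Hence $\iota(K)$ is a root subspace, and so it equals $V$. The formula for the $\mu$-maps follows from \ref{basic}(e) and Hua's identity in $K$.
\end{proof}

\section{Special Moufang sets with solvable Hua subgroup}

We now take $\Bbbk=\CC$ and write $V(a,b)$ for $V_\CC(a,b)$.

\begin{notation}\label{setup}\rm
Let $C$ be a group of $\CC$-linear automorphisms of the Moufang set which fix $0$ and $\infty$. We assume that $\CC^*\leq C$, that $C/\CC^*$ is abelian and that all $\mu$-maps normalise $C$. We will show that $C=\CC^*$.

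We call $c\in C$ {\it tame} if it stabilises $V(x,xc)$ for every $x\in U^\#$. Scalar multiples of tame elements are tame. Let $c$ be tame and $x\in U^\#$. By \ref{four} we identify $V(x,xc)$ with a field $K=\CC(s)$, where $x=1$ and $xc=s$. By \ref{semi} there is a $\CC$-automorphism $\sigma$ of $K$ with
$$zc=z^\sigma s\quad\text{for all }z\in K.$$
We say that $x$ is {\it ordinary} for $c$ if $\sigma=1$. This is equivalent to $s^\sigma s=s^2$, that is, to $xc^2=-x\mu_{xc}$. If $x$ is ordinary for $c$, then $c^{\mu_x}c$ fixes $x$.
\end{notation}

\begin{lemma}\label{tame}
Squares in $C$ are tame, and so is every $c\in C$ with $c^2\in\CC^*$.
\end{lemma}

\begin{proof}
The second claim follows from $V(x,xc)c=V(xc,xc^2)$. Let $c=b^2$ with $b\in C$, let $x\in U^\#$ and set $f:=b^{\mu_x}b$. Then $f^{\mu_x}=bb^{\mu_x}=\lambda f$ for some $\lambda\in\CC^*$. Since $\mu_x$ inverts $\lambda$, it commutes with $\lambda f^2$. By \ref{basic}(a) and (b), $\lambda f^2$ maps $x$ to $\pm x$.

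Now $c^{\mu_x}c$ is a scalar multiple of $f^2$. Hence $xc^{-1}$ is a scalar multiple of $xc^{\mu_x}=-(xc)\mu_x$. Therefore $V(x,xc)c^{-1}=V(x,(xc)\mu_x)=V(x,xc)$.
\end{proof}

\begin{lemma}\label{small}
Let $c$ be tame.
\begin{enumerate}
\item If $x$ is not ordinary for $c$, then $|\CC|\in\{3,7\}$ and $\dim_\CC V(x,xc)=2$.
\item Every $x\in U^\#$ is ordinary for $c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z\in K^*$, the element $h:=\mu_x\mu_z$ acts on $K$ as multiplication by $z^2$. So $[h,c]\in C$ acts as multiplication by $z^{2(\sigma-1)}$. Since $[[h,c],c]\in\CC^*$, we get
\begin{equation}\label{comm}
z^{2(\sigma-1)^2}\in\CC^*\quad\text{for all }z\in K^*.
\end{equation}
Let $K_0\supseteq\CC$ be the fixed field of $\sigma\neq1$.

Suppose that $K$ is infinite. Then so is $K_0$, because a simple extension of a finite field has only finitely many automorphisms. Let $z\in K\setminus K_0$ and $z_i:=z^{\sigma^i}$. We apply $\sigma-1$ to \eqref{comm} for $z+\lambda$ and obtain
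$$(z_3+\lambda)^2(z_1+\lambda)^6=(z_2+\lambda)^6(z_0+\lambda)^2\quad\text{for all }\lambda\in K_0.$$
This is then an identity of polynomials of degree $8$. Such a polynomial has at most one root of multiplicity at least $6$. So $z_1=z_2$, contradicting $z\notin K_0$.

Thus $K$ is finite. Let $r:=|K_0|$, $n:=[K:K_0]\geq2$ and $g:=\gcd(n,r-1)$. The group $K^*/K_0^*$ is cyclic of order $m:=(r^n-1)/(r-1)$. If $z^{\sigma-1}\in K_0$, then taking norms shows that it is an $n$-th root of unity. So the order of the kernel of $\sigma-1$ on $K^*/K_0^*$ divides $g$. By \eqref{comm}, $m$ divides $2g^2$.

For $n\geq4$ we have $m>r^3>2g^2$. For $n=3$ we have $m\geq7$, which forces $g=3$, hence $r\geq4$ and $m\geq21>2g^2$. So $n=2$ and $r+1$ divides $8$. Thus $r\in\{3,7\}$ and $K_0=\CC$.

(b) By (a) we always have $\sigma^2=1$. So $c^2$ acts on $K$ as multiplication by $s^\sigma s$, whence $xc^4=-x\mu_{xc^2}$.
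\end{proof}

\begin{lemma}\label{eigen}
A tame element with an eigenvector is a scalar.
\end{lemma}

\begin{proof}
We may assume that the tame element $c$ fixes some $u\in U^\#$, and have to show $c=1$.

Suppose first that all elements of $U^\#$ are ordinary for $c$. Let $x\in U$ with $b:=xc-x\neq0$. In $K$ we have $b=s-1$ and $bc-b=(s-1)^2=-x\mu_b$. So $x$ is determined by $b$. But $x+u$ gives the same $b$, a contradiction. Hence $c=1$.

In general, this argument and \ref{small}(b) give $c^2=1$. Assume $c\neq1$. Then some point is not ordinary, so $q:=|\CC|\in\{3,7\}$. We have $U=U_+\oplus U_-$, where $U_\pm\neq0$ are the eigenspaces of $c$. Let $a\in U_+^\#$, $b\in U_-^\#$ and $x:=a+b$. Then $s^\sigma s=1$ and $s\neq\pm1$, so $x$ is not ordinary. By \ref{small}(a), $V(a,b)=V(x,xc)$ equals $\CC a+\CC b$. Since $\mu_b^c=\mu_{-b}=\mu_b$, the element $a\mu_b$ is fixed by $c$. Hence $a\mu_b\in\CC a$.

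Taking $b$ as the unit, we see that every subspace of $U_+$ is closed under inversion, and so is a root subspace. A three-dimensional one would give $\MM(\mathbb{F}_{q^3})$ by \ref{finite}. But there $\mathbb{F}_q+\mathbb{F}_qz$ is not a root subspace for $z\notin\mathbb{F}_q$, as it does not contain $z^2$. Thus $\dim U_+\leq2$. The same argument for $-c$ gives $\dim U_-\leq2$. So $U$ is finite of dimension at least $2$, contradicting \ref{finite}.
\end{proof}

\begin{prop}\label{central}
We have $C=\CC^*$.
\end{prop}

\begin{proof}
Let $b\in C$, $c:=b^4$ and $x\in U^\#$. By \ref{tame} and \ref{small}(b), $x$ is ordinary for $c$, so $c^{\mu_x}c$ fixes $x$. This element is a scalar multiple of a square, so it is trivial by \ref{eigen}. As $x$ was arbitrary, $c\in\CC^*$. Thus the exponent of $C/\CC^*$ divides $4$.

Suppose that $C\neq\CC^*$. Replacing $C$ by $\{c\in C\mid c^2\in\CC^*\}$, we may assume that $C/\CC^*$ has exponent $2$. Then all elements of $C$ are tame, and \ref{eigen} shows:
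\begin{equation}\label{inv}
\text{if $x$ is ordinary for $c\in C$, then }c^{\mu_x}=c^{-1}.
\end{equation}
So each $c\in C\setminus\CC^*$ has a non-ordinary point, and $q:=|\CC|\in\{3,7\}$. Such a $c$ has no eigenvector, so $c^2$ is a non-square in $\CC$. If $c,c'\in C\setminus\CC^*$ commute, then $(cc')^2$ is a square in $\CC$, and hence $cc'\in\CC^*$. All commutators in $C$ are $\pm1$, so centralisers have index at most $2$. It follows that $|C/\CC^*|\leq4$.

Let $x$ be non-ordinary for some $c\in C$. We claim that $K=V(x,xc)$ is $C$-invariant. As $-1$ is a non-square in $\CC$, we may rescale $c$ so that $c^2=-1$. Then $s^\sigma s=-1$. If $s^\sigma=s$, then $-1$ would be a square in $\CC$. If $s^\sigma=-s$, then $s=\pm1$, which is absurd. So $\sigma$ does not fix $s^2$. The element
$$d:=(c^{\mu_x})^{-1}c=\mu_x\mu_{xc}\in C$$
acts on $K$ as multiplication by $s^2$, so it does not commute with $c$. Hence $C=\langle c,d\rangle\CC^*$, and the claim follows. Moreover, $c$ and $d$ anticommute, so $C$ spans a quaternion algebra over $\mathbb{F}_q$. This algebra is isomorphic to $\mathrm{M}_2(\mathbb{F}_q)$.

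Since $C$ is not abelian, no $\mu_x$ inverts all its elements. By \eqref{inv}, every $x\in U^\#$ is non-ordinary for some element of $C$, and so lies in a two-dimensional $C$-invariant subspace. But an $\mathrm{M}_2(\mathbb{F}_q)$-module of dimension greater than $2$ contains a free cyclic submodule, which has dimension $4$. Thus $\dim U=2$, contradicting \ref{finite}.
\end{proof}

\noindent
The next statement is Theorem \ref{B}.

\begin{theorem}\label{solv}
Every solvable normal subgroup of $H$ is contained in $\CC^*$, and hence is central. If $H$ is virtually solvable, then $H\leq\CC^*$ and $\MM(U,\tau)\cong\MM(J)$ for an admissible pair $(K,J)$.
\end{theorem}

\begin{proof}
Let $S\trianglelefteq H$ be solvable. Then $\tilde S:=SS^\tau\CC^*$ is solvable and is normalised by all $\mu$-maps. If $\tilde S\neq\CC^*$, then the preimage of the last non-trivial term of the derived series of $\tilde S/\CC^*$ contradicts \ref{central}.

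Let $H$ be virtually solvable. Then $H\cap\CC^*$ has finite index in $H$. If $\CC$ is finite, then $H$ is finite. So $U$ is finite by \ref{basic}(a), and $H\leq\CC^*$ by \ref{finite}.

Now let $\CC$ be infinite and $a,b\in U^\#$. Identify $V(a,b)$ with a field in which $a=1$. Its non-zero squares $z^2=a\mu_a\mu_z$ lie in the orbit $aH$, and hence in finitely many one-dimensional subspaces. So one such subspace contains $(b+\lambda)^2$ for infinitely many $\lambda\in\CC$. It then contains the coefficients $b^2$, $2b$ and $1$. Thus $a\mu_b=-b^2\in\CC a$. Consequently each element of $H$ stabilises all one-dimensional subspaces of $U$, and so is a scalar. In both cases we conclude with \ref{scalar}.
\end{proof}

\noindent
We translate this into a statement on permutation groups.

\begin{coro}\label{perm}
Let $G$ be a $2$-transitive permutation group on a set $X$ with $|X|\geq3$. Suppose that a point stabiliser $G_\infty$ is virtually solvable and has an abelian normal subgroup $U_\infty$ which is regular on $X\setminus\{\infty\}$. Then {\rm(I)} or {\rm(II)} of Theorem \ref{C} holds.
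\end{coro}

\begin{proof}
The conjugates of $U_\infty$ form a Moufang set on which $G$ acts by automorphisms. We have $G^\dagger\trianglelefteq G$.

Suppose that $G^\dagger$ is sharply $2$-transitive. Its point stabilisers are abelian, so it is $\mathrm{AGL}_1(K)$ for a commutative field $K$, see \cite[Theorem 3.4B]{DM}. The translations are the identity and the fixed point free elements of $G^\dagger$, so $G$ normalises them. The stabiliser in $G$ of $0,1\in K$ also normalises the group of multiplications. Hence it consists of field automorphisms, and (I) holds.

Otherwise the Moufang set is special by \cite{S}. Its Hua subgroup lies in $G_\infty$, so it is isomorphic to some $\MM(J)$ by \ref{solv}. We have $G=G^\dagger G_{0,\infty}$. By \ref{semi}, every element of $G$ is induced by an element of $\mathrm{P\Gamma L}_2(K)$. This element is unique, since $J$ generates $K$. So (II) holds.
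\end{proof}

\noindent
{\bf Proof of Theorem \ref{C}.} The group $G_\infty$ is non-trivial and solvable, or infinite and virtually solvable. In both cases it has a non-trivial abelian normal subgroup. This subgroup is transitive on $X\setminus\{\infty\}$ by primitivity, and hence regular. Now apply \ref{perm}.\hfill$\Box$

\section{KT-nearfields}

Let $(F,+,\cdot)$ be a right nearfield. Thus $(F,+)$ is an abelian group, $(F^*,\cdot)$ is a group, and the maps $\rho_b:a\mapsto a\cdot b$ are additive.

\begin{definition}\rm
\begin{enumerate}
\item $F$ is a {\it Dickson nearfield coupled to} a field $K$ if $(F,+)=(K,+)$ and there is a map $\varphi:K^*\to\mathrm{Aut}(K)$ with $a\cdot b=a^{\varphi(b)}b$ for all $a\in K$ and $b\in K^*$.
\item A {\it KT-nearfield} is a pair $(F,\varepsilon)$, where $\varepsilon$ is an automorphism of $F^*$ with $\varepsilon^2=1$ and $(1+a^\varepsilon)^\varepsilon=1-(1+a)^\varepsilon$ for all $a\neq0,-1$. Its {\it pseudo-squares} are the elements $q_a:=a^{-\varepsilon}\cdot a$ with $a\in F^*$.
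\end{enumerate}
\end{definition}

\noindent
We need the following facts, for which we refer to \cite[Section 4]{G24}. Let $\tau$ swap $0$ and $\infty$ and send $a\in F^*$ to $-a^\varepsilon$. Then $\tau$, the translations and the maps $\rho_b$ with $b\neq0$ generate a sharply triply transitive group $T_3(F)$. It acts by automorphisms on the special Moufang set $\MM(F,\tau)$, whose Hua maps are $h_a=\rho_{q_a}$. In particular $\tau=\mu_1$. The next result contains Theorem \ref{D}.

\begin{theorem}
Let $(F,\varepsilon)$ be a KT-nearfield whose pseudo-squares generate a virtually solvable subgroup of $F^*$. Then there are an admissible pair $(K,J)$, an identification of $(F,+)$ with $(J,+)$ and a map $\varphi:J^\#\to\mathrm{Aut}(K)$ such that
$$a\cdot b=a^{\varphi(b)}b\quad\text{and}\quad b^\varepsilon=1/b\qquad\text{for all }a\in J,\ b\in J^\#.$$
If $\ch F\neq2$, then $F$ is a Dickson nearfield coupled to the commutative field $K$, and $\mathrm{PSL}_2(K)\leq T_3(F)\leq\mathrm{P\Gamma L}_2(K)$.
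\end{theorem}

\begin{proof}
The Hua subgroup of $\MM(F,\tau)$ is isomorphic to the group generated by the pseudo-squares. By \ref{solv} and \ref{scalar} we may identify $\MM(F,\tau)$ with $\MM(J)$ so that the elements $1$ correspond. Then $b^\varepsilon=-b\mu_1=1/b$. Each $\rho_b$ is an automorphism of the Moufang set which fixes $0$ and $\infty$ and maps $1$ to $b$. So \ref{semi} provides $\varphi(b)$. If $\ch F\neq2$, then $J=K$, and the remaining claims follow.
\end{proof}

\end{document}
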